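# Borcherds lifts and the little string free energy of $X_{N,1}$ via the quantum mirror curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the Nekrasov–Shatashvili limit, the free energy of $k$ M2-branes winding around a circle of $N$ M5-branes is the $k$-th Hecke transform of the singly wound free energy. This holds for all $N$ and $k$, exactly in the mass and in the remaining $\Omega$-deformation. It settles the conjecture of Ahmed, Hohenegger, Iqbal and Rey for the threefolds $X_{N,1}$. The proof attaches a resultant to the quantum mirror curve at a $p$-th root of unity and shows that it is a paramodular Borcherds product of level $Np^2$. We also obtain an exact expression, for every $N$, for the lifts that Ahmed and Muteeb proposed as partition functions on $K3\times T^2$.

## 1. Introduction and summary

Little strings of type $A_{N-1}$ arise from $N$ parallel M5-branes on a transverse circle. Their BPS states are M2-branes stretched across the $N$ intervals. They are counted by the refined topological string partition function $Z$ of the Calabi–Yau threefold $X_{N,1}$ [5], a power series in one fugacity $Q_a$ for each interval. States with $k$ M2-branes in every interval wind the circle $k$ times.

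Ahmed and Muteeb [1] extract a seed $\psi_N$ from the singly wound free energy. They propose that its Borcherds lift $B[\psi_N]$ describes $N$ M5-branes on $K3\times T^2$, and they expand it to low order in the mass for $N=1,2,3$. Two problems remain. First, the lift is imposed, and its higher terms are not shown to count multiply wound strings. Second, for $N\ge2$ the seed contains $E_2$, so its lift is not a Siegel modular form (see Section 6).

The closest work on the first problem is that of Ahmed, Hohenegger, Iqbal and Rey [2]. They conjectured a Hecke structure in the Nekrasov–Shatashvili (NS) limit, and checked it for $(N,k)=(2,2),(2,3),(3,2)$ through orders $q^4,q^2,q$ respectively. Further evidence appears in [3,4]. The case $N=1$ follows from the symmetric product formula [6]. We know of no earlier proof for any $N\ge2$.

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $Q=Q_1\cdots Q_N=e(\rho)$ and $\theta(x)=\theta_1(\tau,x)/\theta_1'(\tau,0)$. Put $\epsilon=\epsilon_1$ and
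$$\mathcal F=\lim_{\epsilon_2\to0}\frac{\epsilon_2}{\epsilon_1}\log Z .$$
Let $\mathcal F_k$ be the coefficient of $Q^k$ in $\mathcal F$. With $\theta_\pm=\theta(m\pm\epsilon/2)$, define
$$G=\frac{\theta_+\theta_-}{\epsilon\,\theta(\epsilon)},\qquad W=\frac{\theta_+\theta_-'-\theta_+'\theta_-}{\theta(\epsilon)},\qquad \Psi_N=N\,G\,W^{N-1}.$$
The Hecke operators act on $\phi=\sum c(n,l;\epsilon)q^ne(lm)$ by
$$T_k\phi=\frac1k\sum_{ad=k}\ \sum_{b\bmod d}\phi\Big(\frac{a\tau+b}{d},am,a\epsilon\Big)=\sum_{ad=k}\frac1a\sum_{n,l}c(dn,l;a\epsilon)\,q^{an}e(alm).\tag{1}$$

**Theorem 1.** *For all $N\ge2$ and $k\ge1$, $\ \mathcal F_k=T_k\Psi_N$.*

This is the conjecture of [2], in the form of its equation (16), for $X_{N,1}$.

Our second result produces true Siegel modular forms. Set
$$\Omega=\begin{pmatrix}\tau&m\\ m&\rho/N\end{pmatrix},\qquad \mathcal B(\Omega,\epsilon)=\prod_{n\ge1}(1-q^n)\,\exp\Big(-\sum_{k\ge1}Q^k\,T_k(W^N)\Big).$$
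Let $\Theta_a(\Omega,z)=\sum e(\tfrac12v^t\Omega v+v\cdot z)$, summed over $v\in\mathbb Z^2$ with $v_2\equiv a\bmod N$.

**Theorem 2.** *Let $N\ge1$.*

*(a) As formal series,*
$$N\log\mathcal B(\Omega,0)=\int_{[0,1]^{2N}}\log\det\big(\Theta_{a-j}(\Omega,z_j)\big)_{a,j\in\mathbb Z/N}\,dz_1\cdots dz_N .$$

*(b) For each prime $p\nmid2N$, the series $\big(\mathcal B(\Omega,2/p)^p/\mathcal B(p\Omega,0)\big)^{Np^{N-1}}$ is a holomorphic Siegel modular form of weight $\frac12(p-1)Np^{N-1}$. It transforms with a character of finite order under a conjugate of the paramodular group of level $Np^2$.*

For $N=1$, part (a) is Pietromonaco's product formula for the Kanazawa–Lau series [7, Theorem B].

The proof uses several existing ideas. The $Y$-observables and their ordered product come from the theory of $qq$-characters [8]. Logarithms of resultants were expanded in traces in [9]. Quantum curves were reduced to matrices at roots of unity in [10], and a different resultant was related to a Borcherds product in [11]. We do not treat $X_{N,M}$ with $M>1$, and we do not test the $K3\times T^2$ interpretation of [1].

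Section 2 derives the quantum curve from the M-string sum. Section 3 expresses $\mathcal F_k$ through a generalised resultant $\mathcal K$. Section 4 computes $\mathcal K$ using roots of unity and proves Theorem 2. Section 5 deduces Theorem 1 from the modular anomaly, and Section 6 returns to $B[\psi_N]$. The appendices treat the NS limit and state the results we use on orthogonal modular forms.

## 2. M2-M5 branes and the quantum mirror curve

In this section $N\ge2$, and $m,\epsilon$ are real with $1,m,\epsilon$ linearly independent over $\mathbb Q$. The final identities extend by analyticity. All series in the $Q_a$ are formal. We write $\hbar=\epsilon_2$ and $\epsilon_\pm=(\epsilon_1\pm\epsilon_2)/2$.

### 2.1 The partition function

For partitions $\nu,\mu$ put
$$V_\nu=\sum_i\sum_{j=1}^{\nu_i}t_1^{i-1}t_2^{j-1},\qquad E(\nu,\mu)=t_1t_2V_\nu+V_\mu^*-(1-t_1)(1-t_2)V_\nu V_\mu^*,$$
where $*$ inverts $t_1$ and $t_2$. Let $\mathcal N_{\nu\mu}(x)$ be the product of $\theta(x+r\epsilon_1+r'\epsilon_2)$ over the monomials $t_1^rt_2^{r'}$ of $E(\nu,\mu)$. The M-string sum of [1,5] is
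$$Z=\sum_{\nu_1,\dots,\nu_N}\ \prod_{a\in\mathbb Z/N}Q_a^{|\nu_a|}\,\frac{\mathcal N_{\nu_a\nu_{a+1}}(m-\epsilon_+)}{\mathcal N_{\nu_a\nu_a}(0)} .\tag{2}$$
The sign of $Q_a$ is chosen so that a single string has weight $\theta(m+\epsilon_+)\theta(m-\epsilon_+)/\theta(\epsilon_1)\theta(\epsilon_2)$. We write $\langle\cdot\rangle$ for the normalised average in (2). Appendix A proves the following.

**Lemma 1.** *The limits $\mathcal F$ and $\xi_{a,i}=\lim_{\hbar\to0}\langle\hbar\nu_{a,i}\rangle$ exist. For every power series $\phi$ one has $\langle\phi(\hbar\nu_{a,i};\hbar)\rangle\to\phi(\xi_{a,i};0)$. Moreover $\sum_i\xi_{a,i}=\epsilon\,Q_a\partial\mathcal F/\partial Q_a$.*

Define
$$Y_\nu(y)=\theta(y)\prod_{i\ge1}\frac{\theta(y-(i-1)\epsilon-\hbar\nu_i)\,\theta(y-i\epsilon)}{\theta(y-(i-1)\epsilon)\,\theta(y-i\epsilon-\hbar\nu_i)} ,\tag{3}$$
and let $Y_a$ be the same expression with $\xi_{a,i}$ in place of $\hbar\nu_i$. Then $Y_a/\theta$ is elliptic. The coefficients of $Y_a^{\pm1}$ have poles only in $\epsilon\mathbb Z$, modulo periods.

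**Lemma 2.** *The coefficients of*
$$\mathcal X_a(y)=Y_a(y+\epsilon/2)+Q_a\frac{Y_{a+1}(y+m)\,Y_{a-1}(y-m)}{Y_a(y-\epsilon/2)}$$
*are regular at all points of $\frac\epsilon2\mathbb Z$.*

*Proof.* The divisor of $Y_\nu$ has character $\Sigma_\nu=1-(1-t_1)(1-t_2)V_\nu$. For generic $\hbar$, therefore, $Y_\nu$ has simple zeros at the contents $c=(i-1)\epsilon_1+(j-1)\epsilon_2$ of the addable boxes. It has simple poles at $c+2\epsilon_+$ for the removable boxes.

Add to $\nu=\nu_a$ a box with content $c$ and monomial $t$, and call the result $\nu^+$. The characters $E(\nu,\mu)$, $E(\mu,\nu)$ and $E(\nu,\nu)$ increase by
$$tt_1t_2\Sigma_\mu^*,\qquad t^{-1}\Sigma_\mu,\qquad tt_1t_2\Sigma_{\nu^+}^*+t^{-1}\Sigma_\nu .$$
The summand of (2) is thus multiplied by
$$-Q_a\,\frac{Y_{\nu_{a+1}}(c+\epsilon_++m)\,Y_{\nu_{a-1}}(c+\epsilon_+-m)}{Y'_\nu(c)\ \operatorname{Res}_{y=c+2\epsilon_+}Y_{\nu^+}(y)} .$$
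Hence the poles at $y=c+\epsilon_+$ cancel in pairs in
$$\big\langle Y_{\nu_a}(y+\epsilon_+)+Q_aY_{\nu_{a+1}}(y+m)Y_{\nu_{a-1}}(y-m)/Y_{\nu_a}(y-\epsilon_+)\big\rangle .$$
For small $\hbar$, each coefficient of this average is therefore holomorphic in a fixed small disc about a given point of $\frac\epsilon2\mathbb Z$. By Lemma 1 it converges uniformly on the boundary to the corresponding coefficient of $\mathcal X_a$. ∎

### 2.2 The curve

Write $Q_j=s^2\gamma_{j+1}\gamma_{j-1}/\gamma_j^2$, with $\gamma_{j+N}=\gamma_j$ and $s=e(\rho/2N)$. A monomial in the $Q_j$ is independent of $\gamma$ exactly when it is a power of $Q$.

Let $S$ be the shift $Sf(y)=f(y-\epsilon)S$. For $j\in\mathbb Z$ put $\mathbf Y_j=s^{j^2}\gamma_j\,S^{j/2}Y_j(y+jm)S^{j/2}$. Consider the $s$-adically convergent product
$$D=\cdots(1+\mathbf Y_2\mathbf Y_1^{-1})(1+\mathbf Y_1\mathbf Y_0^{-1})\,\mathbf Y_0\,(1+\mathbf Y_0^{-1}\mathbf Y_{-1})(1+\mathbf Y_{-1}^{-1}\mathbf Y_{-2})\cdots\tag{4}$$
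Since $(1+\mathbf Y_{j+1}\mathbf Y_j^{-1})\mathbf Y_j=\mathbf Y_{j+1}(1+\mathbf Y_{j+1}^{-1}\mathbf Y_j)$, we may centre this product at any $\mathbf Y_j$. After the three central factors are multiplied out, $\mathbf Y_j$ enters only through
$$\mathbf Y_j+\mathbf Y_{j+1}\mathbf Y_j^{-1}\mathbf Y_{j-1}=s^{j^2}\gamma_j\,S^{(j+1)/2}\,\mathcal X_j(y+jm)\,S^{(j-1)/2}.$$
Only $\mathbf Y_j$ could produce a pole in $-jm+\frac\epsilon2\mathbb Z$. By Lemma 2, the coefficients of $D$ are entire in $y$.

Every $\mathbf Y_j$ changes sign under $y\to y+1$. Under the automorphism $\mathcal T:(y,S)\mapsto(y+\tau,e(m)S)$ it becomes $-q^{-1/2}e(-y/2)\mathbf Y_je(-y/2)$. The operator $D$ obeys the same two laws, and these determine each entire coefficient up to a constant. So
$$D=\sum_{j\in\mathbb Z}s^{j^2}u_j\,S^{j/2}\theta(y+jm)S^{j/2},\qquad u_j=\gamma_j\,(1+O(s)).\tag{5}$$

Recentring (4) at $\mathbf Y_1$ amounts to relabelling $\gamma_j\to\gamma_{j+1}$, substituting $(y,S)\to(y+m,s^2S)$, and multiplying on both sides by $(sS)^{1/2}$. Thus $u_{j+1}$ is obtained from $u_j$ by that relabelling. In particular $u_{j+N}=u_j$.

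### 2.3 Two periods

Let $P=\mathbb Zm+\mathbb Z\frac\epsilon2$. For an elliptic function $R$ with poles in $P$ modulo periods, define
$$\mathsf t_\lambda R=\int_{\tau/2}^{\tau/2+1}R\,dy+\lambda\sum_{b\in P}\operatorname{Res}_{y=b}\,yR(y).$$
This is invariant under translation of $R$ by $P$, because the residues of $R$ sum to zero.

Consider series in $s$ whose coefficients are finite sums $X=\sum R_n(y)S^n$. We require the $R_n$ to be $1$-periodic with poles in $P$ modulo periods, and $\mathcal TX=e(y/2)Xe(-y/2)$. These series form an algebra. The coefficient $R_0$ is elliptic, and $\operatorname{Tr}_\lambda X=\mathsf t_\lambda R_0$ is a trace. Consequently $\operatorname{Tr}_\lambda\log$ is additive on products of elements $1+O(s)$. Put
$$\ell_j^\lambda(u)=\operatorname{Tr}_\lambda\log\Big(1+\sum_{n\ne0}s^{n^2}\frac{u_{j+n}}{u_j}\,\frac{\theta(y+n(m-\epsilon/2))}{\theta(y)}\,S^n\Big).\tag{6}$$

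For $j=0$ the argument of the logarithm is $(u_0\theta)^{-1}D$. The factors on the left of $\mathbf Y_0$ in (4) differ from $1$ by positive powers of $S$, and those on the right by negative powers. Their logarithms are traceless, also after conjugation by $\theta$. Hence
$$\ell_0^\lambda=\log(\gamma_0/u_0)+\mathsf t_\lambda\log(Y_0/\theta).$$

Let $\mathsf z=\theta'/\theta$. Then (3) gives
$$\log\frac{Y_0}{\theta}=\sum_{i,r\ge1}\frac{(-\xi_{0,i})^r}{r!}\Big[\mathsf z^{(r-1)}(y-(i-1)\epsilon)-\mathsf z^{(r-1)}(y-i\epsilon)\Big].$$
The functional $\mathsf t_\lambda$ sends the bracket to $-\lambda\epsilon$ for $r=1$, and to $0$ for $r>1$. Lemma 1 and cyclic symmetry now give
$$\gamma_j=u_j\,e^{\ell_j^0(u)},\qquad \epsilon^2\,Q_j\frac{\partial\mathcal F}{\partial Q_j}=\partial_\lambda\ell^\lambda_j(u).\tag{7}$$

## 3. The winding sector as the logarithm of a resultant

Say that a Laurent monomial $u^\alpha$ in $u_1,\dots,u_N$ has *type $j$* if $\sum_b\alpha_b=0$ and $\alpha_b\ge0$ for $b\ne j$. For each $j$, let $\ell_j$ be a power series without constant term in some small parameters, whose coefficients are combinations of monomials of type $j$. The series (6) are examples.

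Write $\partial_b=u_b\,\partial/\partial u_b$, and let $\operatorname{CT}$ denote the constant term in $u$. For $j\in J\subset\{1,\dots,N\}$ define
$$\Phi_J=\operatorname{CT}\big[\ell_j\det(\partial_b\ell_i)_{i,b\in J\setminus j}\big],\qquad \mathcal K(\ell)=\sum_{J\ne\emptyset}\Phi_J .$$

**Lemma 3.** *(a) $\Phi_J$ does not depend on $j$. The function $\mathcal K$ is affine in each $\ell_j$, and*
$$\delta\mathcal K=\operatorname{CT}\Big[\Big(\sum_j\delta\ell_j\Big)\det(\delta_{ib}+\partial_b\ell_i)\Big].$$

*(b) If $f_j=u_j^pe^{p\ell_j}$ are homogeneous polynomials of degree $p$, their resultant satisfies $\log\operatorname{Res}(f_1,\dots,f_N)=p^N\mathcal K(\ell)$.*

*Proof.* Take monomials $u^{\alpha_i}$ of type $i$, for $i\in J$, with product $1$. The exponents of $u_b$ with $b\notin J$ are nonnegative and sum to zero, so they all vanish. The matrix $(\alpha_{ib})_{i,b\in J}$ then has zero row and column sums, and so its principal cofactors are equal. This proves independence of $j$.

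Next expand the determinant in (a) into principal minors, indexed by subsets $I$. For $j\notin I$ we obtain the variation of $\Phi_{I\cup j}$ in $\ell_j$. For $j\in I$, the argument above shows that every contributing $I\times I$ exponent matrix has zero row sums, so these terms vanish.

For (b), vary only $f_j$. By Poisson's formula, $\delta\log\operatorname{Res}$ is the sum of $\delta f_j/f_j$ over the common zeros of the other $f_i$ in $\mathbb P^{N-1}$. For small perturbations of the $u_i^p$, these zeros all lie near the $j$-th coordinate point. The logarithmic residue formula writes the sum as
$$\operatorname{CT}\big[(\delta f_j/f_j)\det(\partial_b\log f_i)_{i,b\ne j}\big]=p^N\sum_{J\ni j}\delta\Phi_J .$$
Both sides of (b) vanish at $f_i=u_i^p$. ∎

Apply this construction to (6), which makes sense for all $N\ge1$ and all real $m,\epsilon$. A term of $\ell_j^\lambda$ corresponds to a sequence of nonzero integers $n_1,\dots,n_r$ with sum zero. It is a monomial in the variables $\tilde Q_i=s^2u_{i+1}u_{i-1}/u_i^2$, and it contains $\tilde Q_j$ at least $\frac12\sum|n_i|$ times. Therefore
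$$\mathcal K(\ell^\lambda)=\sum_{k\ge1}\mathcal K_k^\lambda\,Q^k .$$

For $N\ge2$, sum the second equation of (7) over $j$ and take the constant term in $\gamma$. Changing variables from $\gamma$ to $u$ inserts the Jacobian $\det(\delta_{ib}+\partial_b\ell_i^0)$. Lemma 3(a) then gives
$$\epsilon^2Nk\,\mathcal F_k=\partial_\lambda\mathcal K_k^\lambda\big|_{\lambda=0}.\tag{8}$$

The first coefficient can be computed directly. The only squarefree monomial in $\ell^\lambda_j$ is $-\tilde Q_j\,\mathsf t_\lambda R$, where
$$R=\frac{\theta(y+m)\theta(y-m)}{\theta(y+\epsilon/2)\theta(y-\epsilon/2)}=W-\epsilon G\,\big[\mathsf z(y-\epsilon/2)-\mathsf z(y+\epsilon/2)\big].$$
The second equality holds because both sides have the same residues and vanish at $y=m$. Only $J=\{1,\dots,N\}$ contributes to the coefficient of $Q=\prod\tilde Q_j$. Its minor is that of minus the Cartan matrix of $A_{N-1}$, namely $(-1)^{N-1}N$. Thus
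$$\mathcal K_1^\lambda=-N\,(W-\lambda\epsilon^2G)^N.\tag{9}$$

## 4. Roots of unity and paramodular Borcherds products

In this section $N\ge1$ and $\lambda=0$.

### 4.1 The determinant of the curve

For $v\in\mathbb Z^2$ put $\mathbf e(v)=S^{v_2/2}e(v_1y)S^{v_2/2}$. With $v\wedge v'=v_1v_2'-v_2v_1'$, we have $\mathbf e(v)\mathbf e(v')=e(\frac\epsilon2\,v\wedge v')\,\mathbf e(v+v')$.

Shift $y$ by $(1+\tau)/2$ in (6). This moves the contour to the real axis modulo $\tau$. It also replaces $\theta$ by $\theta_3$, up to a rescaling of $S$ that does not affect the trace. Since $\int_0^1\log\theta_3\,dy=\log\prod(1-q^n)$, we obtain
$$\tilde\ell_j:=\ell_j^0+\log\prod_n(1-q^n)=\text{coefficient of }\mathbf e(0)\text{ in }\log\sum_v\frac{u_{j+v_2}}{u_j}\,e(\tfrac12v^t\Omega v)\,\mathbf e(v),\tag{10}$$
as a series in $q^{1/2}$ and $s$. In particular, the Fourier coefficients of $\mathcal K_k^0$ in $(\tau,m)$ are Laurent polynomials in $e(\epsilon/2)$ over $\mathbb Q$. Write
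$$\tilde{\mathcal K}(\Omega,\epsilon)=\mathcal K(\tilde\ell)=\mathcal K(\ell^0)+N\log\prod_n(1-q^n).$$

At $\epsilon=0$ we may replace $\mathbf e(v)$ by $e(v\cdot z_j)$, and (10) becomes an integral over $z_j$. Since $\mathcal K$ is affine in each argument, the $N$ integrals can be taken outside it. Lemma 3(b) for linear forms then gives
$$\tilde{\mathcal K}(\Omega,0)=\int\log\det\big(\Theta_{a-j}(\Omega,z_j)\big)\,dz_1\cdots dz_N.\tag{11}$$

Now take $\epsilon=2/p$, with $p\nmid2N$ prime, and let $\zeta=e(1/p)$. The clock and shift matrices give $p\times p$ matrices $\sigma(v)$, for $v\in\mathbb F_p^2$, with
$$\sigma(v)\sigma(v')=\zeta^{v\wedge v'}\sigma(v+v'),\qquad\det\sigma(v)=1,\qquad \operatorname{tr}\sigma(v)=p\,\delta_{v,0}.$$
Represent $\mathbf e(v)$ by $\sigma(v)e(v\cdot z)$. The curve becomes
$$D_u(z)=\sum_vu_{v_2}\,\sigma(v)\,e(\tfrac12v^t\Omega v+v\cdot z),$$
which converges for every $\Omega$ in the Siegel upper half space.

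Let $\Pi\subset\mathbb C^2$ be the lattice of vectors $\pi=x/p+\Omega w$, with $x=(x_1,x_2)$, $w=(w_1,Nw_2)$ and $x_i,w_i\in\mathbb Z$. Shifting $v$ in the sum gives
$$D_u(z+\pi)=\zeta^{\kappa}\,e(-\tfrac12w^t\Omega w-w\cdot z)\ \sigma(a_+)D_u(z)\sigma(a_-).\tag{12}$$
Here $a_\pm=\frac12\big(-w\pm(x_2,-x_1)\big)$ modulo $p$, and $\kappa=-w\cdot x-a_+\wedge a_-$. Taking determinants shows that
$$\det D_u(z)=\sum_{a\bmod N}f_a(u)\,\Theta_a(p\Omega,pz),\tag{13}$$
where $f_a$ is homogeneous of degree $p$. Shifting $z$ by $\Omega(0,j)$ shows that replacing $u_{v_2}$ by $u_{j+v_2}$ replaces $\Theta_a$ by $\Theta_{a-j}$. In particular $f_a\to u_a^p$ as $q,s\to0$. Define
$$\mathcal R_p(\Omega)=\operatorname{Res}(f_1,\dots,f_N).$$

By (10), $p\tilde\ell_j$ is the integral over $z_j$ of $\log\big(u_j^{-p}\sum_a\Theta_{a-j}(p\Omega,pz_j)f_a\big)$. We again take the integrals outside $\mathcal K$. Lemma 3(b), equation (11) and the rule $\operatorname{Res}(Mf)=(\det M)^{p^{N-1}}\operatorname{Res}(f)$ give
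$$\log\mathcal R_p(\Omega)=p^N\tilde{\mathcal K}(\Omega,2/p)-p^{N-1}\tilde{\mathcal K}(p\Omega,0).\tag{14}$$

### 4.2 The divisor of the resultant

Introduce two alternating forms on $\Pi$:
$$\mathcal E=w_1\wedge x_1+Nw_2\wedge x_2,\qquad \alpha=x_1\wedge x_2+Nw_1\wedge w_2 .$$
The first is the polarisation of type $(1,N)$ of the abelian surface $A=\mathbb C^2/\Pi$. The definition of $a_\pm$ gives
$$4\,a_\pm(\pi)\wedge a_\pm(\pi')\equiv(\alpha\pm\mathcal E)(\pi,\pi')\pmod p.\tag{15}$$
Let $\Gamma\subset\mathrm{Sp}(\Pi,\mathcal E)$ be the stabiliser of $\alpha$ modulo $p$.

**Lemma 4.** *(a) $\mathcal R_p$ is a nonzero Siegel modular form of weight $\frac12(p-1)Np^{N-1}$ for some congruence subgroup.*

*(b) Its divisor is $\Gamma$-invariant.*

*(c) It does not vanish where $A$ has Picard number one.*

*Proof.* (a) Expand the determinant. Each coefficient of $f_a$ is a sum of $e(\frac12\sum_i v_i^t\Omega v_i)$ over $v_1,\dots,v_p\in\mathbb Z^2$ with $\sum v_i=0$, weighted by a periodic function. This is a genus two theta series of the lattice $A_{p-1}$, of weight $\frac12(p-1)$. The resultant has degree $Np^{N-1}$ in these coefficients, and it tends to $1$ as $q,s\to0$.

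(b) We describe (13) intrinsically, using theta groups [12, Chapter 6]. The entries of $D_u$ are sections of a line bundle $\mathcal M$ of type $(p,pN)$ on $\mathbb C^2/p\Pi$. The $p$-torsion $\Pi/p\Pi$ of this surface is the direct sum of $K_+=\ker a_-$ and $K_-=\ker a_+$. By (15), these subgroups are determined by $\mathcal E$ and $\alpha\bmod p$.

The parts of the theta group of $\mathcal M$ lying over $K_\pm$ are commuting Heisenberg groups. Each has a unique irreducible representation $\mathcal S_\pm$ with the standard central character, of dimension $p$. Equation (12) says that one acts on the rows of $D_u$ and the other on its columns. Since $h^0(\mathcal M)=p^2N$, the $D_u$ are exactly the equivariant maps $\mathcal S_+\otimes\mathcal S_-\to H^0(\mathcal M)$. Likewise, the $\Theta_a(p\Omega,pz)$ span the part of $H^0(\mathcal M^p)$ that transforms as $\det\mathcal S_+\otimes\det\mathcal S_-$.

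The polarisation determines $\mathcal M$ up to translation. So the data $(A,\mathcal E,\alpha\bmod p)$ determine the map $u\mapsto f(u)$ up to linear changes of source and target. The construction is locally holomorphic in $\Omega$. Hence $\mathcal R_p(g\Omega)/\mathcal R_p(\Omega)$ is holomorphic and nowhere zero for $g\in\Gamma$.

(c) Suppose $\mathcal R_p(\Omega)=0$. Then $\det D_u\equiv0$ for some $u\ne0$, so $D_u$ has generic rank $r$ with $0<r<p$. The image of $\Lambda^rD_u$ is generically spanned by an entire vector $\mathbf v(z)$ whose entries have no common divisor. Such a vector is unique up to a unit. So (12) gives
$$\mathbf v(z+\pi)=g_\pi(z)\,\Lambda^r\sigma(a_+)\,\mathbf v(z),$$
with $g_\pi$ entire and nowhere zero. Comparing the two orders of translation yields
$$\frac{g_\pi(z+\pi')\,g_{\pi'}(z)}{g_{\pi'}(z+\pi)\,g_\pi(z)}=\zeta^{-2r\,a_+(\pi)\wedge a_+(\pi')}.$$
The functions $g_\pi^p$, for $\pi$ in a basis of $\Pi$, therefore define a line bundle on $A$. Its first Chern class is congruent to $\pm2r\,a_+(\pi)\wedge a_+(\pi')$ modulo $p$, which is a form of rank two. Every multiple of $\mathcal E$ has rank zero or four modulo $p$. So the Néron–Severi group is larger than $\mathbb Z\mathcal E$. As $\mathcal E$ is primitive, the Picard number is at least two. ∎

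### 4.3 The product expansion

Give $\Lambda^2\Pi^*$ the intersection form with $\mathcal E^2=2N$, and let $T=\mathcal E^\perp$. It has the basis
$$g_1=x_1\wedge x_2,\quad g_2=w_1\wedge w_2,\quad g_3=w_1\wedge x_2,\quad g_4=x_1\wedge w_2,\quad h=w_1\wedge x_1-Nw_2\wedge x_2 .$$
The nonzero products are $(g_1,g_2)=-1$, $(g_3,g_4)=1$ and $h^2=-2N$. We have $\alpha=g_1+Ng_2$, and the period of $A$ is
$$\omega=p\,dz_1\wedge dz_2=g_1/p+(\tau g_3+\rho g_4-mh)+p(\tau\rho-Nm^2)g_2.\tag{16}$$
Consider the sublattice
$$L=\{\beta\in T:(\beta,\alpha)\in p\mathbb Z\}=\langle pg_2,\ g_1-Ng_2\rangle\oplus K,\qquad K=\langle g_3,g_4,h\rangle .$$
The first summand has cyclic discriminant group of order $p^2$, with a generator of norm $-2N/p^2$. Thus $L$ has the discriminant form of $\langle-2Np^2\rangle$. By statement (B2) of Appendix B,
$$L\cong U\oplus U\oplus\langle-2Np^2\rangle .$$

We have $L\subset T\subset T'\subset L'$ and $\alpha/p\in L'$. So elements of $\widetilde{SO}^+(L)$ preserve $T$, act trivially on $T'/T$, and fix $\alpha$ modulo $p$. By (B1) they come from $\Gamma$.

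By Lemma 4(c), the divisor of $\mathcal R_p$ lies in the countable union of the Humbert surfaces $(\beta,\omega)=0$, with $\beta\in L'$ primitive. Each of its components is therefore such a surface. By Lemma 4(b) and (B3), the multiplicity depends only on $\beta^2$ and $\beta\bmod L$. There are finitely many components modulo the group, so Möbius inversion writes the divisor as a finite linear combination of Heegner divisors.

This divisor is invariant under all of $\tilde O^+(L)$. By Lemma 4(a) and the Koecher principle, each translate of $\mathcal R_p$ under this group is a constant multiple of $\mathcal R_p$. The resulting character is trivial on a subgroup of finite index. By (B4), some positive power of $\mathcal R_p$ is a Borcherds product.

Apply (B5) with $\mathbf z=-pg_2$ and $\mathbf z'=\alpha/p$. By (16), the tube domain coordinate is $\mathbf Z=\tau g_3+\rho g_4-mh$. The vector $\mu=dg_3+ng_4+lh/2N\in K'$ satisfies
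$$(\mu,\mathbf Z)=d\rho+n\tau+lm,\qquad \mu^2/2=dn-l^2/4N,$$
and its class modulo $L$ depends only on $l$. Choose a Weyl chamber whose closure contains the direction $\rho\to i\infty$. Then the part of $\log\mathcal R_p$ of positive degree in $Q$ is
$$\sum_{d\ge1}\ \sum_{n,l}\ \sum_{b\bmod p}c_b(dn,l)\,\log\big(1-\zeta^bQ^dq^ne(lm)\big),\qquad c_b(dn,l)\in\mathbb Q .$$
The essential point is that the exponents depend on $d$ and $n$ only through $dn$.

For $1\le k<p$, the last term of (14) contains no $Q^k$. Therefore
$$\mathcal K_k^0\big|_{\epsilon=2/p}=\sum_{ad=k}\frac1a\sum_{n,l}C_a(dn,l)\,q^{an}e(alm),\qquad C_a=-p^{-N}\sum_b\zeta^{ab}c_b .$$
Taking $k=1$ identifies $C_1$ with the Fourier coefficients of $\mathcal K_1^0$ at $\epsilon=2/p$. The Galois automorphism $\zeta\mapsto\zeta^a$ then identifies $C_a$ with the same coefficients at $a\epsilon$. By (1), $\mathcal K_k^0=T_k\mathcal K_1^0$ at $\epsilon=2/p$.

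For each Fourier coefficient, this is an equality of Laurent polynomials in $e(\epsilon/2)$, valid at $e(1/p)$ for infinitely many $p$. It therefore holds identically:
$$\mathcal K_k^0=T_k\mathcal K_1^0=-N\,T_k(W^N)\qquad\text{for all }k\text{ and }\epsilon.\tag{17}$$

Thus $\tilde{\mathcal K}=N\log\mathcal B$. Theorem 2(a) is now (11). By (14), the series in Theorem 2(b) is $\mathcal R_p$, and (B1) identifies $\widetilde{SO}^+(L)$ with the paramodular group of level $Np^2$. This proves Theorem 2.

## 5. The modular anomaly and the little string free energy

By (8), it remains to restore $\lambda$ in (17). The term of (6) labelled by $n_1,\dots,n_r$ carries the power $s^{\sum n_i^2}$ and the period $\mathsf t_\lambda R$, where
$$R(y)=\prod_i\frac{\theta(y+b_i+n_i(m-\epsilon/2))}{\theta(y+b_i)},\qquad b_i=-\epsilon(n_1+\dots+n_{i-1}).$$
For small $m,\epsilon$, the residue sum in $\mathsf t_\lambda$ is an integral over a fixed small circle about $0$. So we may expand $R$ in $m,\epsilon$ before applying $\mathsf t_\lambda$.

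The function $\theta(x)$ is the Weierstrass sigma function times $e^{-\pi^2E_2x^2/6}$. Since $\sum n_i=0$ and $\sum n_ib_i=\frac\epsilon2\sum n_i^2$, the Gaussian factors in $R$ multiply to
$$\exp\Big(-\frac{\pi^2}6E_2\,(m^2-\epsilon^2/4)\sum n_i^2\Big).$$
In the remaining product, the coefficient of $m^a\epsilon^b$ has weight $a+b$. It is a linear combination of $1,\wp,\wp',\wp'',\dots$ with modular coefficients. The functional $\mathsf t_\lambda$ kills the derivatives of $\wp$, and
$$\mathsf t_\lambda1=1,\qquad\mathsf t_\lambda\wp=-\frac{\pi^2}3\Big(E_2-\frac{3\lambda}{\pi^2}\Big).$$
For $\lambda=\pi/\operatorname{Im}\tau$, the last bracket is the modular completion of $E_2$. Let $\hat{\mathcal K}_k$ denote $\mathcal K_k^\lambda$ at this value of $\lambda$. Since $Q=s^{2N}$, it obeys the $SL(2,\mathbb Z)$ law
$$\hat{\mathcal K}_k\Big(\frac{a\tau+b}{c\tau+d},\frac m{c\tau+d},\frac\epsilon{c\tau+d}\Big)=e\Big(\frac{cNk\,(m^2-\epsilon^2/4)}{c\tau+d}\Big)\,\hat{\mathcal K}_k(\tau,m,\epsilon).$$
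So does $T_k\hat{\mathcal K}_1$, since $T_k$ multiplies the index by $k$.

Suppose $\hat{\mathcal K}_k-T_k\hat{\mathcal K}_1\ne0$, and take a nonzero Taylor coefficient of lowest total degree in $m,\epsilon$. It is modular, and it is a polynomial in $1/(\tau-\bar\tau)$ with holomorphic coefficients. By (17) its constant term vanishes. Treat $\bar\tau$ as an independent variable. The coefficient vanishes at $\bar\tau=\infty$, hence by modularity at every rational $\bar\tau$, hence identically. This contradiction shows that $\hat{\mathcal K}_k=T_k\hat{\mathcal K}_1$.

We have $\operatorname{Im}\frac{a\tau+b}d=\frac ad\operatorname{Im}\tau$. Comparing powers of $1/\operatorname{Im}\tau$ therefore gives
$$\mathcal K_k^\lambda=\frac1k\sum_{ad=k}\ \sum_{b\bmod d}\mathcal K_1^{\lambda d/a}\Big(\frac{a\tau+b}d,am,a\epsilon\Big).$$
By (9), $\partial_\lambda\mathcal K_1^\lambda|_{\lambda=0}=N\epsilon^2\Psi_N$. Differentiating at $\lambda=0$ and using (8), we find
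$$\epsilon^2Nk\,\mathcal F_k=\frac1k\sum_{ad=k}\ \sum_{b\bmod d}\frac da\,N(a\epsilon)^2\,\Psi_N\Big(\frac{a\tau+b}d,am,a\epsilon\Big)=\epsilon^2Nk\ T_k\Psi_N .$$
This proves Theorem 1.

## 6. Genus expansion and the $K3\times T^2$ products

Expand $\Psi_N=\sum_{g\ge0}\epsilon^{2g-2}\Psi_{N,g}$, with $\Psi_{N,g}=\sum c_g(n,l)q^ne(lm)$. Theorem 1 says that $\sum_k\mathcal F_kQ^k=\sum_g\epsilon^{2g-2}\mathcal F^{(g)}$, where
$$\mathcal F^{(g)}=\sum_{d\ge1,\ n\ge0,\ l}c_g(dn,l)\ \mathrm{Li}_{3-2g}\big(Q^dq^ne(lm)\big).\tag{18}$$
The case $g=0$ is the prepotential of the winding sector, and the case $g=1$ exponentiates to an infinite product. The terms with $n\ge1$ are symmetric under $\rho\leftrightarrow\tau$. This is the extra symmetry of the NS limit proposed in [3].

To compare with [1], put
$$F_\pm=\frac{\theta(m+\epsilon_\pm)\theta(m-\epsilon_\pm)}{\theta(\epsilon_1)\theta(\epsilon_2)},\qquad\mathbf W=F_--F_+ .$$
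By definition, $\psi_N/24$ is the $\epsilon^0$ term, at $\epsilon_1=-\epsilon_2=\epsilon$, of
$$\mathbf W^{N-1}\big(F_-+(N-1)F_+\big)=\big(1-\tfrac N2\big)\mathbf W^N+\tfrac N2(F_++F_-)\mathbf W^{N-1}.$$
Changing the sign of $\epsilon_2$ sends $F_\pm$ to $-F_\mp$. So $\epsilon_1\epsilon_2$ times the last term is symmetric, and even in each $\epsilon_i$. At $\epsilon_2=0$ it equals $\epsilon^2\Psi_N$, so its expansion is $\Psi_{N,0}+(\epsilon_1^2+\epsilon_2^2)\Psi_{N,1}+\cdots$. It follows that
$$\psi_N=12(2-N)\,W^N\big|_{\epsilon=0}-48\,\Psi_{N,1}.$$

The lift in [1] is $B[\psi_N]=Q\,\eta^{24}\varphi_{-2,1}^N\exp(-\sum_k Q^kT_k\psi_N)$, where our $Q$ is written there as $Q_\rho^N$. Hence
$$B[\psi_N]=Q\,\eta(\tau)^{24}\,\varphi_{-2,1}(\tau,m)^N\ e^{48\,\mathcal F^{(1)}}\left(\frac{\mathcal B(\Omega,0)}{\prod_n(1-q^n)}\right)^{12(2-N)}.\tag{19}$$
This holds for every $N$ and to all orders in the mass. By Theorem 1, $\mathcal F^{(1)}$ is an actual term of the little string free energy, summed over all windings. By Theorem 2(a), the last factor is given by a determinant of the theta functions that define the classical mirror curve. For $N=2$ this factor is absent.

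Finally, the formula for $\psi_N$ in [1] contains $E_2^N\varphi_{-2,1}^N$ with a coefficient proportional to $(N-1)(N+2)$. So for $N\ge2$ the seed is only a quasi-Jacobi form. Since $-\psi_N$ is the ratio of the first two Fourier–Jacobi coefficients of $B[\psi_N]$, that product cannot be a Siegel modular form. The exact modular forms attached to these theories by our construction are the resultants of Theorem 2(b).

## Appendix A. The Nekrasov–Shatashvili limit

We prove Lemma 1. Modulo terms of degree greater than $R$ in the $Q_a$, we may sum over all partitions with at most $R$ rows. These are parametrised freely by the integers $d_{a,i}=\nu_{a,i}-\nu_{a,i+1}\ge0$.

Put $[A]=t_2(1-t_2^A)/(1-t_2)$, so that $t_2^A[B]=[A+B]-[A]$. Then $E(\nu,\mu)$ is a fixed integer combination of terms $t_1^r[A]$, with $A$ linear in $d$. By the arm–leg formula, the part of $E(\nu_a,\nu_a)$ with $r=0$ is $\sum_i[d_{a,i}]$.

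This part contributes the denominators $\hbar^{d_{a,i}}d_{a,i}!$, together with products of $\theta(n\hbar)/n\hbar$. These products, and all other factors of (2), have the form $\exp\sum_{n=1}^A\phi(n\hbar,\hbar)$ with $\phi$ regular at the origin. The sum $\sum_{n\le A}n^j$ is a polynomial in $A$ of degree $j+1$ without constant term. Hence $Z=Z_1$, where
$$Z_t=\sum_d\ \prod_{a,i}\frac{(X_{a,i}/\hbar)^{d_{a,i}}}{d_{a,i}!}\ e^{\,tH(\hbar d,\hbar)/\hbar},\qquad X_{a,i}=Q_a^i,$$
and $H$ is a power series with $H(0,\hbar)=0$.

Treat the $X_{a,i}$ as independent variables and put $g=\hbar\log Z_t$. Then $g=\sum X_{a,i}$ at $t=0$, and
$$\partial_tg=H(\hbar X\partial_X+X\partial_Xg,\ \hbar)\cdot1 .$$
For the coefficient $g_d$ of $X^d$, this reads $\partial_tg_d=\hbar^{-1}H(\hbar d,\hbar)\,g_d+\cdots$. The omitted terms are polynomials over $\mathbb C[[\hbar]]$ in coefficients of lower degree, and $\hbar^{-1}H(\hbar d,\hbar)$ is regular at $\hbar=0$. By induction, every $g_d$ is regular at $\hbar=0$.

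At $t=1$ we have
$$\langle\phi(\hbar d,\hbar)\rangle=\phi(\hbar X\partial_X+X\partial_Xg,\hbar)\cdot1\ \longrightarrow\ \phi\big(X\partial_Xg|_{\hbar=0},0\big).$$
Also $\langle\hbar|\nu_a|\rangle=Q_a\partial g/\partial Q_a$ and $g|_{\hbar=0}=\epsilon\mathcal F$. ∎

## Appendix B. Paramodular forms and Borcherds products

Let $L$ be an even lattice of signature $(2,3)$ with dual $L'$, and let $U$ be the hyperbolic plane. Let $\tilde O^+(L)$ be the group of isometries that preserve the period domain and act trivially on $L'/L$. Let $\widetilde{SO}^+(L)$ be its subgroup of determinant one. A *Heegner divisor* is the sum of the $\beta^\perp$ over all $\beta\in L'$ of given negative norm and given class modulo $L$. We use the following published results.

**(B1)** [13] For a polarisation $\mathcal E$ of type $(1,t)$, the exterior square identifies the paramodular group $\mathrm{Sp}(\Pi,\mathcal E)/\pm1$ with $\widetilde{SO}^+(\mathcal E^\perp)$, where $\mathcal E^\perp\cong U\oplus U\oplus\langle-2t\rangle$.

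**(B2)** [14, Corollary 1.13.3] An indefinite even lattice of rank at least three with cyclic discriminant group is determined by its signature and discriminant form.

**(B3)** [15, Proposition 3.3] If $L$ splits $U\oplus U$, then primitive vectors of $L'$ with the same norm and the same class modulo $L$ are equivalent under $\widetilde{SO}^+(L)$.

**(B4)** [16] If $L$ splits $U\oplus U$, every modular form for $\tilde O^+(L)$ whose divisor is a linear combination of Heegner divisors is a constant multiple of a Borcherds lift. The input is a weakly holomorphic form of weight $-\frac12$ for the Weil representation, and its principal part is given by the divisor.

**(B5)** [17, Theorem 13.3] Let $c_\delta(n)$ be the coefficients of that input. Take $\mathbf z\in L$ primitive and isotropic, $\mathbf z'\in L'$ with $(\mathbf z,\mathbf z')=1$, and $K=(L\cap\mathbf z^\perp)/\mathbb Z\mathbf z$. Near this cusp, in a Weyl chamber $\mathcal W$, the lift equals
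$$C\,e((\varrho,\mathbf Z))\prod_{\substack{\mu\in K'\\(\mu,\mathcal W)>0}}\ \prod_\delta\big(1-e((\mu,\mathbf Z)+(\delta,\mathbf z'))\big)^{c_\delta(\mu^2/2)}.$$
Here $C$ is a constant, $\varrho$ is the Weyl vector, and $\delta$ runs over the classes in $L'/L$ that restrict to $\mu$ on $L\cap\mathbf z^\perp$. In Section 4.3 these are $\delta=\mu+b\,\mathbf z/p$ with $b\bmod p$.

All the $c_\delta(n)$ are rational. Indeed, a form of negative weight is determined by its principal part, and the space of such forms has a basis with rational coefficients [18].
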